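\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\begin{document}
\allowdisplaybreaks
\title{Sharp comparison of empirical measures with optimal quantizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
How much is lost when the atoms of a quantizer are sampled instead of optimized? Boedihardjo showed that, on any separable metric space, the optimal uniform quantization errors determine the expected 1-Wasserstein error of the empirical measure up to a factor of order $(\log n)^{3/2}$. We find the sharp form of this theorem: up to absolute constants, the expected error lies between the $\ell^{2}$ norm and the $\ell^{1}$ norm of one sequence of rescaled quantization errors. Both ends are attained for every decay profile, so the remaining factor $\sqrt{\log n}$ cannot be reduced. As consequences, we characterize the measures whose empirical measures are optimal up to a constant, and we extend the Ajtai--Koml\'os--Tusn\'ady lower bound to arbitrary metric spaces. We also give lower bounds for the $p$-Wasserstein distance.
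\end{abstract}
\maketitle

\section{Introduction}
Suppose that a probability measure $\mu$ has to be replaced by $n$ points of equal weight. One can search for the best points, which is usually hard. Or one can draw independent samples $X_{1},\ldots,X_{n}$ of $\mu$ and use the empirical measure $\mu_{n}=\frac{1}{n}\sum_{i=1}^{n}\delta_{X_{i}}$, which is easy. On the unit cube in $\R^{3}$, the easy method loses only a constant factor in the 1-Wasserstein distance. On the unit square it loses a factor $\sqrt{\log n}$, by a theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. In this paper, we show that the mechanism behind this loss is present in every metric space, and we use it to determine how much the optimal errors can say about the random one.

We first fix the terminology. Let $(E,d_{E})$ be a separable metric space and $p\geq1$. We write $\mathcal{P}_{p}(E)$ for the Borel probability measures on $E$ with finite $p$th moment. For two such measures, $W_{p}(\mu,\nu)^{p}$ is the infimum of $\int d_{E}^{p}\,d\gamma$ over all couplings $\gamma$ of $\mu$ and $\nu$.
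\begin{definition}
For $\mu\in\mathcal{P}_{p}(E)$ and $m\in\mathbb{N}$, the {\it optimal uniform quantization error} and the {\it optimal quantization error} (see \cite{Boe,GL}) are
\[b_{m,p}(\mu)=\inf_{x_{1},\ldots,x_{m}\in E}W_{p}\Big(\mu,\frac{1}{m}\sum_{i=1}^{m}\delta_{x_{i}}\Big),\qquad e_{m,p}(\mu)=\inf_{|\mathrm{supp}\,\nu|\leq m}W_{p}(\mu,\nu).\]
\end{definition}
The letters $C,c$ denote positive absolute constants, which may change from line to line.

\subsection{The 1-Wasserstein distance}
Estimates of $\E[W_{1}(\mu_{n},\mu)]$ on general metric spaces go back to Dudley \cite{Dudley}; see also \cite{BL,WB}. Boedihardjo \cite[Theorem 1.3]{Boe} proved that for every $\mu\in\mathcal{P}_{1}(E)$,
\begin{equation}\label{old}
\frac{1}{22\sqrt{\ln(2n)}}\max_{0\leq k\leq\log_{2}n}\sqrt{\frac{2^{k}}{n}}\,b_{2^{k},1}(\mu)\leq\E[W_{1}(\mu_{n},\mu)]\leq5\sum_{k=0}^{\lfloor\log_{2}n\rfloor}\sqrt{\frac{2^{k}}{n}}\,b_{2^{k},1}(\mu).
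\end{equation}
The two sides can differ by a factor of order $(\log n)^{3/2}$. The lower bound comes from comparing the empirical errors at two sample sizes. Comparisons between sampling rates have recently also led to a constant competitive ratio for stochastic online matching in general metrics \cite{FK}; see also \cite{FMV}. However, even a loss-free comparison of two sample sizes would only remove the factor $\sqrt{\ln(2n)}$ from (\ref{old}). It would leave the maximum, and so it would miss the logarithm on the unit square.

Our first main result removes this factor and also replaces the maximum by the $\ell^{2}$ norm.
\begin{theorem}\label{main1}
Let $(E,d_{E})$ be a separable metric space, $\mu\in\mathcal{P}_{1}(E)$ and $n\in\mathbb{N}$. Then
\[c\left(\sum_{k=0}^{\lfloor\log_{2}n\rfloor}\frac{2^{k}}{n}\,b_{2^{k},1}(\mu)^{2}\right)^{1/2}\leq\E[W_{1}(\mu_{n},\mu)]\leq5\sum_{k=0}^{\lfloor\log_{2}n\rfloor}\sqrt{\frac{2^{k}}{n}}\,b_{2^{k},1}(\mu).\]
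\end{theorem}
The upper bound is the one in (\ref{old}); what is new is the lower bound. The two sides differ by a factor of at most $C\sqrt{\ln(2n)}$. Our second main result shows that neither side can be improved, whatever the rate of decay of the quantization errors.
\begin{theorem}\label{main2}
Let $n\in\mathbb{N}$ and $K=\lfloor\log_{2}n\rfloor$. Let $\ell_{0},\ldots,\ell_{K}>0$ satisfy $\ell_{k}/2\leq\ell_{k+1}\leq\ell_{k}$. Then there are probability measures $\mu',\mu''$ on compact metric spaces such that $b_{2^{k},1}(\mu')$ and $b_{2^{k},1}(\mu'')$ lie in $[c\ell_{k},\ell_{k}]$ for all $0\leq k\leq K$, and
\[\E[W_{1}(\mu'_{n},\mu')]\leq C\left(\sum_{k=0}^{K}\frac{2^{k}}{n}\,\ell_{k}^{2}\right)^{1/2},\qquad\E[W_{1}(\mu''_{n},\mu'')]\geq c\sum_{k=0}^{K}\sqrt{\frac{2^{k}}{n}}\,\ell_{k}.\]
\end{theorem}
\begin{remark}
The condition $\ell_{k+1}\geq\ell_{k}/2$ is harmless. A nonincreasing sequence can be replaced by $\max_{j\leq k}2^{j-k}\ell_{j}$, which changes both right hand sides by at most an absolute constant factor. Taking $\ell_{k}=2^{-k/2}$, we see that no estimate depending only on the orders of magnitude of the $b_{2^{k},1}(\mu)$ can locate $\E[W_{1}(\mu_{n},\mu)]$ within a factor $o(\sqrt{\log n})$. A formula that is exact up to constants must use finer information about $\mu$. We do not obtain such a formula.
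\end{remark}
Although the gap cannot be closed, Theorem \ref{main1} decides exactly when sampling is optimal up to a constant. In the language of \cite{Boe}, the ``steady decay obstruction" is the only obstruction, with no logarithmic loss.
\begin{corollary}
For $\mu\in\mathcal{P}_{1}(E)$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is $A>0$ such that $\E[W_{1}(\mu_{2^{k}},\mu)]\leq A\,b_{2^{k},1}(\mu)$ for all $k\geq0$.
\item There are $A',\epsilon>0$ such that $b_{2^{j},1}(\mu)\leq A'\,2^{(\frac{1}{2}-\epsilon)(k-j)}b_{2^{k},1}(\mu)$ for all $0\leq j\leq k$.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bound in Theorem \ref{main1} shows that (ii) implies (i). Assume (i) and put $S_{k}=\sum_{j\leq k}2^{j}b_{2^{j},1}(\mu)^{2}$. The lower bound gives $D>1$ with $S_{k}\leq D\,2^{k}b_{2^{k},1}(\mu)^{2}=D(S_{k}-S_{k-1})$ for all $k$. Hence $S_{k-1}\leq(1-1/D)S_{k}$, and
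\[2^{j}b_{2^{j},1}(\mu)^{2}\leq S_{j}\leq(1-1/D)^{k-j}D\,2^{k}b_{2^{k},1}(\mu)^{2}.\qedhere\]
\end{proof}
The familiar proofs of the lower bound in \cite{AKT} use the geometry of the plane; see \cite{AST,Talagrand}. It turns out that only the growth of the measure matters.
\begin{corollary}
Suppose that $\mu\in\mathcal{P}_{1}(E)$ gives mass at most $Ar^{2}$ to every ball of radius $r$, for all $r>0$. Then $\E[W_{1}(\mu_{n},\mu)]\geq c\sqrt{\ln(2n)/(An)}$ for all $n$.
\end{corollary}
\begin{proof}
Any $m$ balls of radius $(2Am)^{-1/2}$ cover at most half of the mass. So $b_{m,1}(\mu)\geq\frac{1}{2}(2Am)^{-1/2}$, and Theorem \ref{main1} applies.
\end{proof}

\subsection{The $p$-Wasserstein distance}
For $p>1$, an upper bound analogous to (\ref{old}) is proved in \cite[Theorem 1.6]{Boe}. Our third main result gives lower bounds that collect the contributions of all scales.
\begin{theorem}\label{main3}
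Let $(E,d_{E})$ be a separable metric space, $p\geq1$, $\mu\in\mathcal{P}_{p}(E)$ and $n\in\mathbb{N}$. Put $s=\max(p,2)$. Then
\begin{equation}\label{main3e}
\left(\E[W_{p}(\mu_{n},\mu)^{p}]\right)^{1/p}\geq\frac{c}{p}\left(\sum_{k=0}^{\lfloor\log_{2}n\rfloor}\Big(\sqrt{\frac{2^{k}}{n}}\,e_{2^{k},p}(\mu)\Big)^{s}\right)^{1/s}.
\end{equation}
If $1\leq p<2$, then moreover
\begin{equation}\label{main3b}
\left(\E[W_{p}(\mu_{n},\mu)^{p}]\right)^{1/p}\geq c\,(2-p)\left(\sum_{k=0}^{\lfloor\log_{2}n\rfloor}\frac{2^{k}}{n}\,b_{2^{k},p}(\mu)^{2}\right)^{1/2}.
\end{equation}
\end{theorem}
\begin{remark}
The case $p=1$ of (\ref{main3b}) is the lower bound in Theorem \ref{main1}. We do not know whether $e_{2^{k},p}$ can be replaced by $b_{2^{k},p}$ in (\ref{main3e}) when $p\geq2$. We have made no effort to optimize $c$, and the value given by the proof is extremely small.
\end{remark}
Section \ref{basic} collects notation and three basic lemmas. Section \ref{construction} constructs the random Lipschitz function on which the lower bounds rest. Theorems \ref{main1} and \ref{main3} are proved in Section \ref{proof13}, and Theorem \ref{main2} in Section \ref{proof2}.

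\section{Notation and some basic lemmas}\label{basic}
The Euclidean norm is $|\cdot|$, and $\|\cdot\|_{L^{p}}$ is used only for random variables. The exponent conjugate to $p$ is $p'$. Throughout, $\sigma_{1},\ldots,\sigma_{N}$ are independent Rademacher random variables. We use the standard inequalities
\begin{gather}
\frac{|a|}{\sqrt{3}}\leq\E\Big|\sum_{i}a_{i}\sigma_{i}\Big|,\qquad\E\Big(\sum_{i}a_{i}\sigma_{i}\Big)^{4}\leq3|a|^{4},\qquad\Big\|\sum_{i}a_{i}\sigma_{i}\Big\|_{L^{p}}\leq\sqrt{p}\,|a|,\label{khintchine}\\
\E\Big|\sum_{i,j}a_{ij}\sigma_{i}\sigma_{j}\Big|\leq\sum_{i}|a_{ii}|+\Big(2\sum_{i,j}a_{ij}^{2}\Big)^{1/2}.\label{chaos}
\end{gather}

Any $N$ points of a metric space embed isometrically into $\R^{N}$ with the metric $d(x,y)=\|x-y\|_{\infty}$. Until the end of Section \ref{proof13}, we work with points $x_{1},\ldots,x_{N}$ in this space, always counted with multiplicity, and with $\nu=\frac{1}{N}\sum_{i}\delta_{x_{i}}$. We write $\nu(f)=\int f\,d\nu$, and $\|f\|_{p,\nu}$ for the norm of $L^{p}(\nu)$. For a Lipschitz map $F$ from $\R^{N}$ to a Euclidean space, $|DF(y)|$ is the largest norm of a derivative at $y$ in a direction of unit $\|\cdot\|_{\infty}$ norm. It is defined almost everywhere, and its essential supremum over an open convex set $U$ is the Lipschitz constant $\Lip(F|_{U})$.

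The signs $\sigma_{i}$ split the points into two classes. Let $\nu_{*}$ be the uniform measure on the larger class (the positive one in case of a tie), and put
\[R_{p}(\nu)=\|W_{p}(\nu_{*},\nu)\|_{L^{p}}.\]
\begin{lemma}\label{monotone}
For $\mu\in\mathcal{P}_{p}(E)$, the quantity $\|W_{p}(\mu_{m},\mu)\|_{L^{p}}$ is nonincreasing in $m$.
\end{lemma}
\begin{proof}
The measure $\mu_{m+1}$ is the average of the $m+1$ empirical measures obtained by omitting one sample. Averaging couplings shows that $W_{p}(\cdot,\mu)^{p}$ is convex.
\end{proof}
The next lemma uses a pointwise gradient in the sense of Haj\l asz \cite{Hajlasz}.
\begin{lemma}\label{signs}
Let $G\geq0$ be a non-random function. Let $f$ be a function, possibly depending on the signs, with $|f(x_{i})-f(x_{j})|\leq(G(x_{i})+G(x_{j}))\,d(x_{i},x_{j})$ for all $i,j$. Then
\[\E\Big|\sum_{i}\sigma_{i}(f(x_{i})-\nu(f))\Big|\leq6N\,\|G\|_{p',\nu}\,R_{p}(\nu).\]
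\end{lemma}
\begin{proof}
The sums of $f(x_{i})-\nu(f)$ over the two classes add up to zero. So the absolute value is at most $2N|\nu_{*}(f)-\nu(f)|$. Apply H\"older's inequality to an optimal coupling of $\nu_{*}$ and $\nu$, and use $\nu_{*}\leq2\nu$. This gives $|\nu_{*}(f)-\nu(f)|\leq3\|G\|_{p',\nu}W_{p}(\nu_{*},\nu)$.
\end{proof}
The last lemma is a form of the potential argument from online least squares; see \cite{AW}.
\begin{lemma}\label{potential}
Let $\beta>0$, $\omega_{i}\geq0$, let $v_{i}$ be vectors in a Euclidean space, and put $\Sigma_{i}=\sum_{j\leq i}\omega_{j}v_{j}\otimes v_{j}$. Then every unit vector $u$ satisfies
\[\sum_{i}\omega_{i}\langle u,\beta(\beta+\Sigma_{i})^{-1}v_{i}\rangle^{2}\leq\beta.\]
\end{lemma}
\begin{proof}
For positive definite $U$ and $V$, the operator
\[U^{-1}-V^{-1}-V^{-1}(V-U)V^{-1}=V^{-1}(V-U)U^{-1}(V-U)V^{-1}\]
is positive semidefinite. Take $U=\beta+\Sigma_{i-1}$ and $V=\beta+\Sigma_{i}$. The $i$th term is then at most $\beta^{2}\langle u,(U^{-1}-V^{-1})u\rangle$, and the sum telescopes.
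\end{proof}

\section{Construction of a random Lipschitz function}\label{construction}
Put $M=2^{18}$. For an open ball $B\subset\R^{N}$ with center $z_{B}$ and radius $r_{B}$, let $tB$ be the concentric ball of radius $tr_{B}$.
\begin{definition}
Let $\cB$ be a finite family of open balls, each with a {\it level} $k(B)\in\{1,\ldots,K\}$ and a {\it size} $m_{B}=M^{K+1-k(B)}$. If $k(B')<k(B)$, we write $B'\succ B$ and call $B'$ {\it coarser} and $B$ {\it finer}. The family is {\it admissible} if the following hold.
\begin{enumerate}[({A}1)]
\item If $B\neq B'$ and $4B$ meets $4B'$, then their levels differ, and the radius of the finer ball is at most $1/20$ of the radius of the coarser one.
\item At most $m_{B}$ of the points $x_{i}$ lie in $4B$, and at least $m_{B}/M$ of them satisfy $d(x_{i},z_{B})\leq r_{B}/2$.
\end{enumerate}
\end{definition}
From (A1) we get, for $B'\succ B$,
\begin{equation}\label{nest}
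2B\cap2B'\neq\emptyset\ \Longrightarrow\ 4B\subset4B',\qquad\qquad2B\cap B'\neq\emptyset\ \Longrightarrow\ 2B\subset2B'.
\end{equation}
Also, if $B'\succ B$ meets $4B$, then $z_{B}\in2B'$. So the radii of these balls grow geometrically, and
\begin{equation}\label{geom}
\sum_{B'\succ B,\ B'\cap4B\neq\emptyset}\frac{r_{B}}{r_{B'}}\leq1.
\end{equation}
\begin{proposition}\label{key}
There is an absolute constant $\epsilon_{0}\in(0,1)$ with the following property. Let $\cB$ be admissible, with all $m_{B}\leq\epsilon_{0}N$. Let $\delta_{B}>0$ satisfy $\sum_{B:\,y\in2B}\delta_{B}^{2}\leq1$ for every $y\in\R^{N}$. Then there is a $1$-Lipschitz function $f$, depending on the signs and vanishing outside $\bigcup_{B\in\cB}B$, such that
\[\E\sum_{i}\sigma_{i}(f(x_{i})-\nu(f))\geq c\sum_{B\in\cB}\delta_{B}r_{B}\sqrt{m_{B}}.\]
\end{proposition}
As in \cite{AKT} and \cite[Chapter 4]{Talagrand}, we put on each ball a bump of slope $\delta_{B}$ with a random coefficient, and we stop adding bumps where the sum has become steep. In the plane, the gradient of the sum behaves like a two-dimensional random walk. In a general space there are arbitrarily many directions. The slope in each of them is typically bounded, but the largest slope need not be.

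We therefore modify the bumps. We regard their sum as a map into a Euclidean space, with one coordinate for each ball. On each fine ball, we damp the coarser part of this map slightly, except in the few directions of the target in which it has already been seen to vary. The cutoffs play the role of the partitions of unity in Lipschitz extension \cite{LN}. Sparing those few directions is what keeps the Lipschitz constant almost unchanged, so that the operation can be iterated.

\subsection{Blocks}
Put $P=20000$ and
\[\theta_{B}(y)=\Big(1-\frac{d(y,z_{B})}{r_{B}}\Big)_{+},\qquad\chi_{B}=\theta_{B}^{P},\qquad\phi_{B}=\frac{r_{B}}{P+1}\,\theta_{B}^{P+1}.\]
Thus $|D\phi_{B}|\leq\chi_{B}$ and $|D\chi_{B}|\leq P\theta_{B}^{P-1}/r_{B}$. Let $q_{0}$ be a sufficiently large absolute constant. Until the proof of Proposition \ref{key} is complete, $C$ and $c$ depend on neither $q_{0}$ nor $\epsilon_{0}$. For $g\geq0$, put
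\[q_{g+1}=q_{g}^{1.01},\qquad\Delta_{g}=q_{g}^{-100},\qquad\tau_{g}=q_{g}^{-110}.\]
When $g$ is fixed we write $q=q_{g}$, so that $\Delta_{g+1}=\Delta_{g}/q$ and $\tau_{g+1}\leq q^{-10}\Delta_{g+1}$. After multiplying all $\delta_{B}$ by $\sqrt{\tau_{0}}$, we may assume that
\begin{equation}\label{normal}
\sum_{B:\,y\in2B}\delta_{B}^{2}\leq\tau_{0}\qquad\text{for every }y.
\end{equation}

Let $\cB_{g}=\{B\in\cB:\delta_{B}^{2}\leq\tau_{g}\}$. Define the clocks
\[T_{g}(y,k)=\sum_{B\in\cB_{g},\ k(B)<k}\delta_{B}^{2}\chi_{B}(y),\qquad t_{g}(B)=\sum_{B'\in\cB_{g},\ B'\succ B}\delta_{B'}^{2}\inf_{4B}\chi_{B'}.\]
By (\ref{geom}) and (\ref{nest}), respectively,
\begin{align}
&t_{g}(B)\leq T_{g}(y,k(B))\leq t_{g}(B)+C\tau_{g}&&\text{if }y\in4B,\label{clock}\\
&t_{g}(B')\leq t_{g}(B)&&\text{if }B'\succ B\text{ and }2B\cap2B'\neq\emptyset.\label{clockmono}
\end{align}
A {\it block of generation $g$} is an equivalence class of $\cB_{g}$, where two balls are equivalent if they have the same value of $\lfloor t_{i}(B)/\Delta_{i}\rfloor$ for each $0\leq i\leq g$. The value for $i=g$ is the {\it label} of the block. By (\ref{normal}), $\cB$ is the only block of generation $0$. The number of blocks of generation $g+1$ is at most
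\begin{equation}\label{count}
\prod_{i=1}^{g+1}\Delta_{i}^{-1}\leq\Delta_{g+1}^{-101}=q^{10201}.
\end{equation}
There are no blocks when $g$ is large.

A block $I$ of generation $g$ is the disjoint union of its {\it leaves}, namely the balls in $I\setminus\cB_{g+1}$, and its {\it sub-blocks}, namely the blocks $J\subset I$ of generation $g+1$. For a sub-block $J$, let $\cA_{J}$ be the union of the sub-blocks of $I$ whose label is larger than that of $J$. For $B\in\cA_{J}$, put $\kappa_{B}=\delta_{B}^{2}/\Delta_{g+1}\leq q^{-10}$. Finally, put
\[\pi_{J}^{k}=\prod_{B\in\cA_{J},\ k(B)\leq k}(1-\kappa_{B}\chi_{B}).\]
\begin{lemma}\label{blocks}
Let $I$ be a block of generation $g$ and let $y\in\R^{N}$.
\begin{enumerate}[(i)]
\item Let $n_{y}$ be the number of sub-blocks of $I$ that have a ball $B$ with $y\in4B$. Then $\sum_{B\in I}\delta_{B}^{2}\chi_{B}(y)\leq2\Delta_{g}$ and
\[\sum_{B\text{ leaf of }I}\delta_{B}^{2}\chi_{B}(y)+n_{y}\Delta_{g+1}\leq(1+4/q)\Delta_{g}.\]
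In particular, $n_{y}\leq2q$.
\item If $B\in\cA_{J}$, then every ball of $J$ that meets $2B$ is coarser than $B$.
\item For every $k$, we have $\sum_{J}\pi_{J}^{k}(y)\leq12$, where the sum is over the sub-blocks of $I$ that have a ball of level at most $k$ containing $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that some $B\in I$ has $y\in4B$. Let $k_{-}$ and $k_{+}$ be the smallest and largest levels of such balls. Put
\[U=T_{g}(y,k_{+}+1)-T_{g}(y,k_{-}),\qquad V=T_{g+1}(y,k_{+}+1)-T_{g+1}(y,k_{-}).\]
All balls of $I$ have the same value of $\lfloor t_{g}/\Delta_{g}\rfloor$. So (\ref{clock}) gives $U\leq\Delta_{g}+C\tau_{g}\leq\Delta_{g}+\Delta_{g+1}$. The sum over $I$ is at most $U$, and the sum over the leaves is at most $U-V$. By (\ref{clock}) again, the values $t_{g+1}(B)$, for $B\in I$ with $y\in4B$, lie in an interval of length $V+C\tau_{g+1}$. Hence $n_{y}\leq V/\Delta_{g+1}+3$, and (i) follows.

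(ii) Such a ball cannot have the level of $B$, by (A1). It cannot be finer, by (\ref{clockmono}), since $J$ has the smaller label.

(iii) Let $B^{*}$ be the finest ball of $I\cap\cB_{g+1}$ that has level at most $k$ and contains $y$. Let $j^{*}$ be the label of its sub-block. By (\ref{clockmono}), each $J$ in the sum has a label $j\leq j^{*}$. Suppose that $j<j^{*}$, and let $B^{\circ}$ be the finest ball of $J$ containing $y$. By (\ref{clockmono}), $B^{\circ}\succ B^{*}$. For the same reason, every ball of $\cB_{g+1}$ that contains $y$ and has a level strictly between $k(B^{\circ})$ and $k(B^{*})$ belongs to $I$, and hence to $\cA_{J}$. By (\ref{clock}), the sum of $\delta_{B}^{2}\chi_{B}(y)$ over these balls is at least
\[t_{g+1}(B^{*})-t_{g+1}(B^{\circ})-C\tau_{g+1}\geq(j^{*}-j-2)\Delta_{g+1}.\]
Thus $\pi_{J}^{k}(y)\leq e^{2-(j^{*}-j)}$. This also holds if $j=j^{*}$. Sum over $j$.
\end{proof}

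\subsection{Damping}
Let $H=\R^{\cB}$, with orthonormal basis $(e_{B})$. Put
\[\Lambda_{g}^{2}=\Delta_{g}\prod_{i\geq g}(1+5/q_{i})\leq4\Delta_{g}.\]
By downward induction on $g$, we define a map $F_{I}:\R^{N}\to H$ for each block $I$ of generation $g$. Let $J$ be a sub-block of $I$, and put $\beta=q^{-6}$. For $B\in\cA_{J}$, define
\begin{align*}
\omega_{B}&=\kappa_{B}\theta_{B}^{P-1},&\psi_{B}&=\kappa_{B}\chi_{B}\,\pi_{J}^{k(B)-1},\\
v_{B}&=\frac{F_{J}-F_{J}(z_{B})}{\Lambda_{g+1}r_{B}},&\Sigma_{B}&=\sum_{B'\in\cA_{J},\ B'\succ B}\omega_{B'}\,v_{B'}\otimes v_{B'}.
\end{align*}
These are functions on $\R^{N}$, and their dependence on $J$ is suppressed. Define the operator $A_{B}=\beta(\beta+\Sigma_{B}(z_{B}))^{-1}$, which lies between $0$ and $\Id$. Now put
\begin{gather*}
w_{J,B}=\psi_{B}\,A_{B}(F_{J}-F_{J}(z_{B})),\qquad\widetilde{F}_{J}=F_{J}-\sum_{B\in\cA_{J}}w_{J,B},\\
F_{I}=\sum_{B\text{ leaf of }I}\delta_{B}\phi_{B}e_{B}+\sum_{J\text{ sub-block of }I}\widetilde{F}_{J}.
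\end{gather*}
Unrolling the recursion and collecting the terms $\delta_{B}\phi_{B}e_{B}$ and $-w_{J,B}$ that belong to the same ball $B$, we write $F_{I}=\sum_{B\in I}u_{B}^{I}$. Each $u_{B}^{I}$ vanishes outside $B$.

We record where these maps take their values. Let
\[H_{I}=\mathrm{span}\{e_{B'}:B'\in I\},\qquad H_{B}=\mathrm{span}\{e_{B'}:2B\subset2B'\}.\]
Then $u_{B}^{I}$ takes values in $H_{B}\cap H_{I}$. Indeed, assume this for a sub-block $J$, and let $B\in\cA_{J}$. By Lemma \ref{blocks}(ii) and (\ref{nest}), each $B'\in J$ that meets $B$ has $2B\subset2B'$, so $H_{B'}\subset H_{B}$. Thus $F_{J}$ maps $B$ into $H_{B}\cap H_{J}$. Apply this also to the coarser balls of $\cA_{J}$ that contain $z_{B}$. We find that the ranges of $\Sigma_{B}(z_{B})$ and of
\[\Pi_{B}:=\Id-A_{B}\]
lie in $H_{B}\cap H_{J}$. Hence so do the values of $w_{J,B}$, which completes the induction. The same argument shows that
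\begin{equation}\label{support}
w_{J,B}=0\quad\text{unless }2B\subset2B'\text{ for some }B'\in J.
\end{equation}
In particular, at most $n_{y}$ of the maps $\widetilde{F}_{J}$, or of their individual terms grouped by $J$, are nonzero near a given point $y$.

We also need some bounds on the weights. Clearly $0\leq\psi_{B}\leq\omega_{B}$ and $\sum_{B\in\cA_{J},\,k(B)\leq k}\psi_{B}=1-\pi_{J}^{k}$. The product rule and (\ref{geom}) give
\begin{equation}\label{dpsi}
r_{B}|D\psi_{B}|\leq C\omega_{B}.
\end{equation}
By Lemma \ref{blocks}(i), $\sum_{B\in\cA_{J}}\kappa_{B}\chi_{B}\leq2q$. So H\"older's inequality gives, for any numbers $Y_{B}\geq0$,
\begin{equation}\label{holder}
\sum_{B\in\cA_{J}}\omega_{B}(y)Y_{B}\leq2q\Big(\sum_{B\in\cA_{J},\ y\in B}\kappa_{B}Y_{B}^{P}\Big)^{1/P}.
\end{equation}
Since $\sum_{B\in\cA_{J},\,y\in2B}\kappa_{B}\leq q^{101}$ by (\ref{normal}), it follows that
\begin{equation}\label{omega}
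\sum_{B\in\cA_{J}}\omega_{B}\leq2q^{2}.
\end{equation}
\begin{lemma}\label{gentle}
If $I$ is a block of generation $g$, then $F_{I}$ is $\Lambda_{g}$-Lipschitz.
\end{lemma}
\begin{proof}
Assume this for the sub-blocks, and fix one of them, $J$. Then $|v_{B}|\leq1$ on $B$. With $\partial$ denoting the derivative at $y$ in a unit direction,
\begin{equation}\label{derivative}
\partial\widetilde{F}_{J}=\Big(\Id-\sum_{B\in\cA_{J}}\psi_{B}A_{B}\Big)\partial F_{J}-\Lambda_{g+1}\sum_{B\in\cA_{J}}r_{B}(\partial\psi_{B})A_{B}v_{B}.
\end{equation}
The operator in the first term lies between $0$ and $\Id$. So the first term has norm at most $\Lambda_{g+1}$.

For the second term, consider the balls $B\in\cA_{J}$ that contain $y$, ordered from coarse to fine. Put $\Sigma_{B}'=\Sigma_{B}(y)+\omega_{B}(y)v_{B}(y)\otimes v_{B}(y)$ and $A_{B}'=\beta(\beta+\Sigma_{B}')^{-1}$. Each function $\omega_{B'}v_{B'}\otimes v_{B'}$ vanishes outside $B'$ and is $Cq^{-10}/r_{B'}$-Lipschitz in the operator norm. By (\ref{geom}), $\|\Sigma_{B}'-\Sigma_{B}(z_{B})\|\leq Cq^{-10}$. The resolvent identity then gives
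\[\|A_{B}'-A_{B}\|\leq Cq^{-10}/\beta=Cq^{-4}.\]
Let $u$ be a unit vector. By (\ref{omega}), the Cauchy--Schwarz inequality and Lemma \ref{potential},
\[\sum_{B}\omega_{B}|\langle u,A_{B}v_{B}\rangle|\leq Cq^{-2}+\sum_{B}\omega_{B}|\langle u,A_{B}'v_{B}\rangle|\leq Cq^{-2}+\sqrt{2q^{2}\beta}\leq Cq^{-2}.\]
Together with (\ref{dpsi}) and (\ref{derivative}), this yields $|\partial\widetilde{F}_{J}|\leq(1+Cq^{-2})\Lambda_{g+1}$.

The summands in the definition of $F_{I}$ take values in orthogonal subspaces. So by Lemma \ref{blocks}(i),
\begin{align*}
|\partial F_{I}|^{2}&\leq\sum_{B\text{ leaf of }I}\delta_{B}^{2}\chi_{B}(y)+n_{y}(1+Cq^{-2})^{2}\Lambda_{g+1}^{2}\\
&\leq(1+4/q)(1+Cq^{-2})^{2}\,\Delta_{g}\,\frac{\Lambda_{g+1}^{2}}{\Delta_{g+1}}\leq\Lambda_{g}^{2}.\qedhere
\end{align*}
\end{proof}

\subsection{Local Lipschitz constants}
We now bring in the signs. Put
\[a_{B}=\Big(\sum_{i}\phi_{B}(x_{i})^{2}\Big)^{1/2},\qquad\widehat{\phi}_{B}=\frac{\phi_{B}}{a_{B}},\qquad\xi_{B}=\sum_{i}\sigma_{i}\widehat{\phi}_{B}(x_{i}),\qquad\xi=(\xi_{B})\in H.\]
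By (A2), $a_{B}\geq cr_{B}\sqrt{m_{B}}$ and $0\leq\widehat{\phi}_{B}\leq Cm_{B}^{-1/2}$. Hence
\[\sum_{i}\widehat{\phi}_{B}(x_{i})\widehat{\phi}_{B'}(x_{i})\leq CM^{-|k(B)-k(B')|/2}.\]
It follows that if $v\in H$ has at most one nonzero coordinate in each level, then
\begin{equation}\label{thin}
\sum_{i}\Big(\sum_{B}v(B)\widehat{\phi}_{B}(x_{i})\Big)^{2}\leq C|v|^{2},\qquad\|\langle v,\xi\rangle\|_{L^{P}}\leq C|v|.
\end{equation}
The second inequality uses (\ref{khintchine}). By (A1), this applies to every vector in the span of $\{e_{B}:z\in2B\}$, for any fixed $z$.

For a block $I$, define the random functions
\[h_{I}=\langle F_{I},\xi\rangle,\qquad h_{I}^{k}=\sum_{B\in I,\ k(B)\leq k}\langle u_{B}^{I},\xi\rangle.\]
We drop the index $I$ when $I=\cB$.
\begin{lemma}\label{local}
For every $z\in\R^{N}$,
\[\E\max_{B:\,z\in2B}\Lip\big(h^{k(B)}|_{2B}\big)\leq C/q_{0}.\]
\end{lemma}
\begin{proof}
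Maxima over empty sets are taken to be $0$. Let $L_{g}$ be the maximum of $\Lip(h_{I}^{k(B_{0})}|_{2B_{0}})$ over all blocks $I$ of generation $g$ and all $B_{0}\in\cB$ with $z\in2B_{0}$. We bound $L_{g}$ in terms of $L_{g+1}$ and two small random variables.

For a block $J$ of generation $g+1$ and $B\in\cA_{J}$ with $z\in2B$, put
\[Y_{J,B}=\frac{|h_{J}(z)-h_{J}(z_{B})|}{r_{B}}+\Lambda_{g+1}|\Pi_{B}\xi|.\]
The vectors $F_{J}(z)$ and $F_{J}(z_{B})$, and the range of $\Pi_{B}$, lie in the span of $\{e_{B'}:z\in2B'\}$. The eigenvalues of $\Pi_{B}$ lie in $[0,1]$, and by (\ref{omega}),
\[\tr\Pi_{B}\leq\beta^{-1}\tr\Sigma_{B}(z_{B})\leq2q^{8}.\]
Apply (\ref{thin}) to the eigenvectors of $\Pi_{B}$, and use the triangle inequality in $L^{P/2}$. This gives $\|\,|\Pi_{B}\xi|\,\|_{L^{P}}\leq Cq^{4}$. With Lemma \ref{gentle}, we obtain $\|Y_{J,B}\|_{L^{P}}\leq Cq^{4}\Lambda_{g+1}\leq Cq^{-46}$. Put
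\[V_{g}=\Big(\sum_{J}\ \sum_{B\in\cA_{J},\ z\in2B}\kappa_{B}Y_{J,B}^{P}\Big)^{1/P},\qquad Z_{g}=\max\{|\xi_{B}|:z\in2B,\ \delta_{B}^{2}>\tau_{g+1}\}.\]
By (\ref{count}) and (\ref{normal}), the weights $\kappa_{B}$ in $V_{g}$ add up to at most $q^{10302}\leq q^{P}$. The maximum in $Z_{g}$ has at most $1/\tau_{g+1}\leq q^{P}$ terms. Hence
\begin{equation}\label{VZ}
\E V_{g}\leq Cq^{-45},\qquad\E Z_{g}\leq Cq.
\end{equation}

Now fix $I$ and $B_{0}$ as in the definition of $L_{g}$. Put $k=k(B_{0})$, and let $y\in2B_{0}$ be a point of differentiability that is not on the boundary of any ball. By (A1) and (\ref{nest}), every ball $B$ of level at most $k$ that contains $y$ satisfies $2B_{0}\subset2B$, and so $z\in2B$. By Lemma \ref{blocks}(i), the leaves contribute to $|Dh_{I}^{k}(y)|$ at most
\[Z_{g}\sum_{B\text{ leaf of }I}\delta_{B}\chi_{B}(y)\leq2\Delta_{g}\tau_{g+1}^{-1/2}Z_{g}\leq2q^{-44}Z_{g}.\]
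A sub-block $J$ contributes the derivative of
\[h_{J}^{k}-\sum_{B}\psi_{B}\Big(h_{J}-h_{J}(z_{B})-\langle F_{J}-F_{J}(z_{B}),\Pi_{B}\xi\rangle\Big),\]
where the sum is over the balls $B\in\cA_{J}$ of level at most $k$ that contain $y$. If there is such a ball, then Lemma \ref{blocks}(ii) shows that $h_{J}=h_{J}^{k}$ on $2B_{0}$. In particular, $|h_{J}(y)-h_{J}(z)|\leq4r_{B_{0}}L_{g+1}$. By (\ref{dpsi}) and Lemma \ref{gentle}, the contribution of $J$ is therefore at most
\begin{align*}
&\pi_{J}^{k}(y)|Dh_{J}^{k}(y)|+C\sum_{B}\omega_{B}(y)\Big(\frac{|h_{J}(y)-h_{J}(z_{B})|}{r_{B}}+\Lambda_{g+1}|\Pi_{B}\xi|\Big)\\
&\quad\leq\pi_{J}^{k}(y)|Dh_{J}^{k}(y)|+C\sum_{B}\omega_{B}(y)\Big(Y_{J,B}+\frac{r_{B_{0}}}{r_{B}}L_{g+1}\Big)\\
&\quad\leq\pi_{J}^{k}(y)|Dh_{J}^{k}(y)|+CqV_{g}+Cq^{-10}L_{g+1},
\end{align*}
where the last step uses (\ref{holder}) and (\ref{geom}). At most $2q$ sub-blocks contribute, by (\ref{support}). Also, $Dh_{J}^{k}(y)=0$ unless $J$ appears in the sum in Lemma \ref{blocks}(iii). Summing over $J$, we obtain
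\[L_{g}\leq13L_{g+1}+Cq^{2}V_{g}+2q^{-44}Z_{g}.\]
Since $L_{g}=0$ for large $g$, (\ref{VZ}) gives $\E L_{0}\leq C\sum_{g\geq0}13^{g}q_{g}^{-43}\leq C/q_{0}$.
\end{proof}

\subsection{Stopping}
\begin{proof}[Proof of Proposition \ref{key}]
Let $\Omega_{B}$ be the event that $\Lip(h^{k(B')}|_{2B'})\leq1$ for all $B'\in\cB$ with $2B\subset2B'$. By Lemma \ref{local} with $z=z_{B}$, we have $\mathbb{P}(\Omega_{B}^{c})\leq1/12$. Define
\[f=\sum_{B\in\cB}1_{\Omega_{B}}\langle u_{B},\xi\rangle.\]
Let $y$ be a point that is not on the boundary of any ball, and let $B_{1}\succ B_{2}\succ\cdots$ be the balls that contain it. By (\ref{nest}), $\Omega_{B_{1}}\supset\Omega_{B_{2}}\supset\cdots$. So near $y$, either $f=0$, or $f=h^{k(B_{i})}$ for an index $i$ such that $\Omega_{B_{i}}$ occurs. Hence $|Df|\leq1$ almost everywhere, and $f$ is $1$-Lipschitz.

Write $u_{B}=\delta_{B}\phi_{B}e_{B}-w_{B}$, where $w_{B}$ is the sum of $w_{J,B}$ over all blocks $J$ with $B\in\cA_{J}$. By (\ref{support}) and Lemma \ref{blocks}(i), at most $2q_{g}$ blocks of generation $g+1$ give a nonzero term. For each of them,
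\[|w_{J,B}|\leq\kappa_{B}\Lambda_{g+1}r_{B}\leq2\delta_{B}^{2}\Delta_{g+1}^{-1/2}r_{B}\leq2q_{g}^{-5}\delta_{B}r_{B}.\]
Thus $|w_{B}|\leq C\delta_{B}r_{B}/q_{0}$. We have
\[\sum_{i}\sigma_{i}f(x_{i})=\sum_{B}1_{\Omega_{B}}\Big(\delta_{B}a_{B}\xi_{B}^{2}-\sum_{i}\sigma_{i}\langle w_{B}(x_{i}),\xi\rangle\Big).\]
By (\ref{khintchine}) and the Cauchy--Schwarz inequality, $\E[1_{\Omega_{B}}\xi_{B}^{2}]\geq1-\sqrt{3/12}=1/2$.

The inner sum over $i$ equals $\sum_{i,j}a_{ij}\sigma_{i}\sigma_{j}$, where $a_{ij}=\sum_{B'}\langle w_{B}(x_{i}),e_{B'}\rangle\widehat{\phi}_{B'}(x_{j})$. At most $m_{B}$ rows of this matrix are nonzero. Since $w_{B}$ takes values in $H_{B}$, (\ref{thin}) gives $\sum_{j}a_{ij}^{2}\leq C|w_{B}(x_{i})|^{2}$. Moreover,
\[|a_{ii}|\leq C|w_{B}(x_{i})|\Big(\sum_{B':\,2B\subset2B'}m_{B'}^{-1}\Big)^{1/2}\leq C|w_{B}(x_{i})|\,m_{B}^{-1/2}.\]
By (\ref{chaos}), the expected absolute value of the inner sum is at most $C\delta_{B}r_{B}\sqrt{m_{B}}/q_{0}$.

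Finally, (\ref{thin}) gives $\|\nu(f)\|_{L^{2}}\leq\frac{C}{N}\sum_{B}\delta_{B}r_{B}m_{B}$. Therefore
\[\E\Big|\nu(f)\sum_{i}\sigma_{i}\Big|\leq C\sqrt{\epsilon_{0}}\sum_{B}\delta_{B}r_{B}\sqrt{m_{B}}.\]
Altogether,
\[\E\sum_{i}\sigma_{i}(f(x_{i})-\nu(f))\geq\Big(c-\frac{C}{q_{0}}-C\sqrt{\epsilon_{0}}\Big)\sum_{B}\delta_{B}r_{B}\sqrt{m_{B}}.\]
Choose $q_{0}$ large and $\epsilon_{0}$ small.
\end{proof}
From now on, $q_{0}$ and $\epsilon_{0}$ are fixed.
\begin{corollary}\label{weighted}
Let $\cB$ be admissible, with all $m_{B}\leq\epsilon_{0}N$. Let $\delta_{B}>0$ be arbitrary, and put $S=(\sum_{B}\delta_{B}^{2}1_{4B})^{1/2}$. Then for all $p\geq1$,
\[\sum_{B}\delta_{B}r_{B}\sqrt{m_{B}}\leq CN\,\|S\|_{p',\nu}\,R_{p}(\nu).\]
\end{corollary}
\begin{proof}
Put $S_{B}^{2}=\sum_{B':\,4B\subset4B'}\delta_{B'}^{2}$. For $j\in\mathbb{Z}$, consider the balls with $2^{j-1}<S_{B}\leq2^{j}$. By (\ref{nest}), the sum of $\delta_{B}^{2}$ over those with $y\in2B$ is at most $4^{j}$. Apply Proposition \ref{key} to this family with the weights $2^{-j}\delta_{B}$, and multiply the resulting function by $2^{j}$. We get a $2^{j}$-Lipschitz function $f_{j}$ that vanishes wherever $S\leq2^{j-1}$. So $f=\sum_{j}f_{j}$ satisfies $|f(x)-f(y)|\leq4\max(S(x),S(y))\,d(x,y)$. Now apply Lemma \ref{signs}.
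\end{proof}

\section{Proofs of the first and third main results}\label{proof13}
We first bound the quantization errors of $\nu$ in terms of $R_{p}(\nu)$, and then take $\nu$ to be an empirical measure of $\mu$. The link between quantization and admissible families is the radius
\[\rho_{t}(x)=\min\{r\geq0:\nu(\{y:d(x,y)\leq r\})\geq t\},\qquad0<t\leq1.\]
Let $K$ be the largest positive integer with $M^{K}\leq\epsilon_{0}N$, or $K=0$ if there is none. Put $t_{i}=M^{i}/N$. Then $\epsilon_{0}/M\leq t_{K}\leq1$, and $\rho_{t_{0}}=0$ on the support of $\nu$. Recall that $s=\max(p,2)$.
\begin{lemma}\label{profile}
We have
\[\Big(\sum_{i=0}^{K}\big(t_{i}^{-1/2}\|\rho_{t_{i}}\|_{p,\nu}\big)^{s}\Big)^{1/s}\leq C\sqrt{N}\,R_{p}(\nu).\]
\end{lemma}
\begin{proof}
For $1\leq i\leq K$, let $Q_{i}$ be the set of points $x$ in the support of $\nu$ with $\rho_{t_{i}}(x)>200\rho_{t_{i-1}}(x)$. By induction on $i$, on this support,
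\begin{equation}\label{good}
\rho_{t_{i}}\leq\sum_{j=1}^{i}200^{i-j}\rho_{t_{j}}1_{Q_{j}}.
\end{equation}
For each $i$, repeatedly select a remaining point $z\in Q_{i}$ with the largest $\rho_{t_{i}}(z)$, and delete all points of $Q_{i}$ at distance less than $\rho_{t_{i}}(z)$ from it. To each selected $z$, assign the ball with center $z$, radius $\rho_{t_{i}}(z)/100$ and size $M^{i}$. Each step deletes mass less than $t_{i}$. So
\begin{equation}\label{vitali}
\|\rho_{t_{i}}1_{Q_{i}}\|_{p,\nu}\leq100\gamma_{i},\qquad\text{where }\gamma_{i}^{p}=t_{i}\sum_{B:\,m_{B}=M^{i}}r_{B}^{p}.
\end{equation}

We check that this family is admissible. Condition (A2) holds by construction. Distinct balls of the same size satisfy $d(z_{B},z_{B'})\geq100\max(r_{B},r_{B'})$, so $4B$ and $4B'$ are disjoint. Suppose that $m_{B}<m_{B'}$ and that $4B$ meets $4B'$. The ball $100B$ contains fewer than $m_{B}\leq m_{B'}/M$ points. So it does not contain all the points within distance $r_{B'}/2$ of $z_{B'}$. Hence $100r_{B}\leq d(z_{B},z_{B'})+r_{B'}/2\leq4r_{B}+4.5r_{B'}$, which gives (A1).

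Put $\alpha_{i}=t_{i}^{-1/2}\gamma_{i}$. We may assume that $\alpha\neq0$. Let $\lambda_{i}=(\alpha_{i}/\|\alpha\|_{\ell^{s}})^{s-1}$, so that $\|\lambda\|_{\ell^{s'}}=1$. For a ball of size $M^{i}$, take $\delta_{B}=\lambda_{i}(r_{B}/\gamma_{i})^{p-1}$. Then
\[\sum_{B}\delta_{B}r_{B}\sqrt{m_{B}}=\sqrt{N}\sum_{i}\lambda_{i}\alpha_{i}=\sqrt{N}\,\|\alpha\|_{\ell^{s}}.\]
The function $G_{i}=\sum_{B:\,m_{B}=M^{i}}\delta_{B}1_{4B}$ satisfies $\|G_{i}\|_{p',\nu}\leq\lambda_{i}$, by (A1) and (A2). So $S=(\sum_{i}G_{i}^{2})^{1/2}$ satisfies $\|S\|_{p',\nu}\leq1$. For $p\leq2$ this is the triangle inequality in $L^{p'/2}(\nu)$, and for $p\geq2$ it follows from $S^{p'}\leq\sum_{i}G_{i}^{p'}$. Corollary \ref{weighted} now gives $\|\alpha\|_{\ell^{s}}\leq C\sqrt{N}R_{p}(\nu)$.

Since $\sqrt{M}=512$, (\ref{good}) and (\ref{vitali}) give $t_{i}^{-1/2}\|\rho_{t_{i}}\|_{p,\nu}\leq100\sum_{j\leq i}2^{j-i}\alpha_{j}$. The lemma follows from Young's convolution inequality.
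\end{proof}
The scales above $t_{K}$ can be handled with a single test function.
\begin{lemma}\label{top}
The number $d_{*}=\min_{i}\|d(x_{i},\cdot)\|_{p,\nu}$ satisfies $d_{*}\leq Cp\sqrt{N}\,R_{p}(\nu)$.
\end{lemma}
\begin{proof}
By Lemma \ref{profile}, some $x$ in the support of $\nu$ has $\rho_{t_{K}}(x)\leq C\sqrt{N}R_{p}(\nu)$. Put $u=(d(x,\cdot)-\rho_{t_{K}}(x))_{+}$ and $f=u^{s/2}$. Since $f$ vanishes on a set of mass at least $t_{K}\geq c$, its variance under $\nu$ is at least $c\|u\|_{s,\nu}^{s}$. Lemma \ref{signs} applies with $G=1$ if $p\leq2$, and with $G=\frac{s}{2}u^{s/2-1}$ if $p>2$. In both cases $\|G\|_{p',\nu}\leq\frac{s}{2}\|u\|_{s,\nu}^{s/2-1}$. By (\ref{khintchine}),
\[c\sqrt{N}\,\|u\|_{s,\nu}^{s/2}\leq3sN\,\|u\|_{s,\nu}^{s/2-1}R_{p}(\nu).\]
It remains to note that $d_{*}\leq\rho_{t_{K}}(x)+\|u\|_{s,\nu}$.
\end{proof}
Put $\eta(t)=2\|\rho_{t}\|_{p,\nu}$ for $t\leq t_{K}$, and $\eta(t)=d_{*}$ for $t>t_{K}$. Put $\eta_{k}=2^{k/2}\eta(2^{-k})$. Each interval $(t_{i-1},t_{i}]$ contains $18$ powers of $2$, and $(t_{K},1]$ contains at most $C$ of them. So Lemmas \ref{profile} and \ref{top} give
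\begin{equation}\label{eta}
\Big(\sum_{k\geq0:\ 2^{k}<N}\eta_{k}^{s}\Big)^{1/s}\leq Cp\sqrt{N}\,R_{p}(\nu).
\end{equation}
The next lemma builds a uniform quantizer by passing the rounding errors to coarser scales. This idea comes from \cite[Section 5]{Boe}. Here we also keep the leftover mass comparable to a multiple of $\nu$.
\begin{lemma}\label{round}
For every $k\geq0$,
\[2^{k/2}e_{2^{k},p}(\nu)\leq\eta_{k},\qquad2^{k/2}b_{2^{k},p}(\nu)\leq6\sum_{i=0}^{k}2^{-(k-i)(\frac{1}{p}-\frac{1}{2})}\eta_{i}.\]
These bounds hold with quantizers supported on $\{x_{1},\ldots,x_{N}\}$.
\end{lemma}
\begin{proof}
For each $0<t\leq1$, there is a map $\Phi_{t}$ of the support of $\nu$ into itself such that every nonempty fiber has mass at least $t$ and $\|d(\cdot,\Phi_{t}(\cdot))\|_{p,\nu}\leq\eta(t)$. For $t>t_{K}$, take a constant map. Otherwise, go through the points in increasing order of $\rho_{t}$, and declare $x$ a center if its distance to every earlier center exceeds $2\rho_{t}(x)$. Let $\Phi_{t}$ send each point to a nearest center. Then $d(x,\Phi_{t}(x))\leq2\rho_{t}(x)$, and the fiber of a center $z$ contains every point within distance $\rho_{t}(z)$ of $z$.

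Pushing $\nu$ forward by $\Phi_{2^{-k}}$ proves the first bound. For the second, we construct measures $\nu=\zeta_{0}\geq\zeta_{1}\geq\cdots\geq\zeta_{k}$ with $2^{-j}\nu\leq\zeta_{j}\leq2^{1-j}\nu$. Suppose that $\zeta_{j}$ is given and $j<k$. Each nonempty fiber $Q$ of $\Phi_{2^{j+1-k}}$ has $2^{-j-1}\nu(Q)\geq2^{-k}$. So we can choose $\lambda_{Q}\in[2^{-j-1},2^{-j}]$ such that $\zeta_{j}(Q)-\lambda_{Q}\nu(Q)$ is an integer multiple of $2^{-k}$. Put $\zeta_{j+1}=\sum_{Q}\lambda_{Q}\nu|_{Q}$.

Transport $\zeta_{j}-\zeta_{j+1}$ by $\Phi_{2^{j+1-k}}$ for each $j<k$, and transport $\zeta_{k}$ by the constant map $\Phi_{1}$. Every atom of the resulting probability measure is an integer multiple of $2^{-k}$. Hence
\[b_{2^{k},p}(\nu)^{p}\leq\sum_{j=0}^{k-1}2^{1-j}\eta(2^{j+1-k})^{p}+2^{1-k}\eta(1)^{p}.\]
Take $p$th roots term by term and put $i=k-j-1$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{main3}]
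Take $N=2n$ and $\nu=\mu_{2n}$, with the signs independent of the sample. Condition on the sample and embed it in $\R^{N}$. The quantizers in Lemma \ref{round} are supported on the sample, so they are also quantizers in $E$. By the triangle inequality, $e_{m,p}(\mu)\leq e_{m,p}(\nu)+W_{p}(\nu,\mu)$, and likewise for $b_{m,p}$. So Lemma \ref{round} and (\ref{eta}) give
\[\Big(\sum_{k=0}^{\lfloor\log_{2}n\rfloor}\big(2^{k/2}e_{2^{k},p}(\mu)\big)^{s}\Big)^{1/s}\leq Cp\sqrt{n}\,\big(R_{p}(\nu)+W_{p}(\nu,\mu)\big).\]
For $p<2$, Young's inequality gives in the same way
\[\Big(\sum_{k=0}^{\lfloor\log_{2}n\rfloor}2^{k}b_{2^{k},p}(\mu)^{2}\Big)^{1/2}\leq\frac{C\sqrt{n}}{2-p}\big(R_{p}(\nu)+W_{p}(\nu,\mu)\big).\]
The left hand sides are not random, so we may take $L^{p}$ norms over the sample on the right. Given the signs, $\nu_{*}$ is an empirical measure of $\mu$ with at least $n$ samples. By Lemma \ref{monotone},
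\[\|R_{p}(\nu)+W_{p}(\nu,\mu)\|_{L^{p}}\leq\|W_{p}(\nu_{*},\mu)\|_{L^{p}}+2\|W_{p}(\nu,\mu)\|_{L^{p}}\leq3\|W_{p}(\mu_{n},\mu)\|_{L^{p}}.\qedhere\]
\end{proof}
\begin{proof}[Proof of Theorem \ref{main1}]
The lower bound is (\ref{main3b}) with $p=1$. The upper bound is Boedihardjo's, stated in (\ref{old}).
\end{proof}

\section{Proof of the second main result}\label{proof2}
In this section, $K=\lfloor\log_{2}n\rfloor$. The measure $\mu'$ lives on a series-parallel graph. There, the flows that correct the fluctuations at different scales share the same edges and partly cancel. The measure $\mu''$ lives on an ultrametric space, where the costs of the scales add up, as is well known \cite{Kloeckner,WB}.
\begin{proof}[Construction of $\mu'$]
Round each $\ell_{k}$ down to a power of $2$, so that $\ell_{k+1}\in\{\ell_{k},\ell_{k}/2\}$. Put $\ell_{K+1}=\ell_{K}$. Start with one oriented edge of length $\ell_{0}$. For $k=0,\ldots,K$, replace every edge by two oriented edges of length $\ell_{k+1}$. These are placed in series if $\ell_{k+1}=\ell_{k}/2$, and in parallel otherwise. Let $\mu'$ be the normalized length measure on the final metric graph.

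Each edge of stage $k$ has become a subgraph $Q$ of mass $2^{-k}$, which we call a $k$-cell. It is attached to the rest of the graph only at its initial and final vertices $Q^{-}$ and $Q^{+}$. The normalized restriction $\mu'_{Q}$ is the law of a uniform point on a random oriented path from $Q^{-}$ to $Q^{+}$, and every such path has length $\ell_{k}$.

Moving each $k$-cell to its initial vertex shows that $b_{2^{k},1}(\mu')\leq\ell_{k}$. Conversely, given any $2^{k}$ points, at least half of the $(k+1)$-cells contain none of them, except possibly at $Q^{\pm}$. A third of the mass of each such cell is at distance at least $\ell_{k+1}/3$ from all these points. Hence $b_{2^{k},1}(\mu')\geq\ell_{k}/36$.

Let $f$ be $1$-Lipschitz, let $f'$ be its derivative along the oriented edges, and put $f_{Q}=\int f\,d\mu'_{Q}$. For a $k$-cell $Q$, integration along the paths gives
\[f(Q^{+})-f(Q^{-})=\ell_{k}\int f'\,d\mu'_{Q},\qquad f_{Q}-f(Q^{-})=\int f'(x)\,d(x,Q^{+})\,d\mu'_{Q}(x).\]
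Apply these identities to the two children $Q_{0},Q_{1}$ of $Q$. In both the series and the parallel case, we get
\[f_{Q_{0}}-f_{Q_{1}}=\int f'v_{Q}\,d\mu'_{Q},\]
where $v_{Q}$ does not depend on $f$ and $|v_{Q}|\leq2\ell_{k}$.

Put $\zeta_{Q}=\mu'_{n}(Q_{0})-\mu'_{n}(Q_{1})$. These random variables are centered and pairwise orthogonal, and $\E\zeta_{Q}^{2}=2^{-k}/n$ for a $k$-cell $Q$. Replacing $f$ by its averages on the $(K+1)$-cells changes it by at most $\ell_{K}$. Expanding these averages in the Haar basis, we obtain
\begin{align*}
\int f\,d(\mu'_{n}-\mu')&\leq2\ell_{K}+\frac{1}{2}\sum_{k=0}^{K}\ \sum_{k\text{-cells }Q}(f_{Q_{0}}-f_{Q_{1}})\zeta_{Q}\\
&\leq2\ell_{K}+\int\Big|\sum_{k=0}^{K}2^{k-1}\zeta_{Q(k,x)}v_{Q(k,x)}(x)\Big|\,d\mu'(x),
\end{align*}
where $Q(k,x)$ is the $k$-cell containing $x$. By Kantorovich--Rubinstein duality and orthogonality,
\[\E[W_{1}(\mu'_{n},\mu')]\leq2\ell_{K}+\Big(\sum_{k=0}^{K}\frac{2^{k}}{n}\,\ell_{k}^{2}\Big)^{1/2}.\]
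The first term is at most $C$ times the second, because $2^{K}>n/2$.
\end{proof}
\begin{proof}[Construction of $\mu''$]
Let $\mu''$ be the uniform measure on $\{0,1\}^{K+1}$. Define the distance between two distinct words to be $\ell_{k}$, where $k$ is the length of their longest common prefix. Choosing one word for each prefix of length $k$ shows that $b_{2^{k},1}(\mu'')\leq\ell_{k}$. Any $2^{k}$ words miss at least half of the prefixes of length $k+1$, so $b_{2^{k},1}(\mu'')\geq\ell_{k}/2$.

Now put $\ell_{K+1}=0$. The distance between two words is the sum of $\ell_{k}-\ell_{k+1}$ over those $k$ for which their prefixes of length $k+1$ differ. Hence
\[W_{1}(\mu''_{n},\mu'')\geq\frac{1}{2}\sum_{k=0}^{K}(\ell_{k}-\ell_{k+1})\sum_{Q}|\mu''_{n}(Q)-\mu''(Q)|,\]
where $Q$ runs over the $2^{k+1}$ cylinders given by prefixes of length $k+1$. The binomial variable $n\mu''_{n}(Q)$ has variance $V\geq n2^{-k-2}\geq1/4$. Its fourth central moment is at most $3V^{2}+V\leq7V^{2}$. By H\"older's inequality, its mean absolute deviation is at least $\sqrt{V/7}$. Summing by parts, we conclude that
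\[\E[W_{1}(\mu''_{n},\mu'')]\geq c\sum_{k=0}^{K}(\ell_{k}-\ell_{k+1})\sqrt{\frac{2^{k}}{n}}\geq c\Big(1-\frac{1}{\sqrt{2}}\Big)\sum_{k=0}^{K}\sqrt{\frac{2^{k}}{n}}\,\ell_{k}.\qedhere\]
\end{proof}

\end{document}
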